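\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\E{\mathbf{E}}
\renewcommand\P{\mathbf{P}}
\newcommand\Q{\mathbf{Q}}
\newcommand\Z{\mathbf{Z}}
\newcommand\A{\mathcal{A}}
\newcommand\Cl{\mathcal{C}}
\newcommand\D{\mathcal{D}}
\newcommand\U{\mathcal{U}}
\newcommand\cc{\mathfrak{c}}
\newcommand\eps{\varepsilon}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\leg[2]{\big(\tfrac{#1}{#2}\big)}

\begin{document}

\title{The integers covered and missed by $x^2+dy^2$}
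\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many integers $n\leq N$ have the form $x^2+dy^2$ with $1\leq d\leq\Delta$, and how many do not? Green and Soundararajan found both counts to within $o(N)$. We give an asymptotic formula for each, however small it is, when $\Delta\to\infty$ and $\Delta$ is at most a fixed power of $\log N$. For larger $\Delta$, up to $\exp(c\log N/\log\log N)$, we find the order of magnitude of the logarithm of the proportion missed.

For $\Delta>(\log N)^{\log2+c}$ the results on missed integers use the recently established zero-free half-planes for $L$-functions. Some strong input is unavoidable, since our formula implies Vinogradov's conjecture on the least quadratic non-residue for primes $3 \bmod 4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Call a positive integer \emph{covered} if it equals $x^2+dy^2$ for some integers $x,y$ and $1\leq d\leq\Delta$, and \emph{missed} otherwise. Let $C(N,\Delta)$ and $E(N,\Delta)$ count the covered and the missed integers up to $N$. Green and Soundararajan \cite{GS} proved that
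\begin{equation}\label{gs}
C(N,\Delta)=(\Phi(\alpha)+o(1))N\quad\text{when}\quad\Delta=(\log N)^{\log2}2^{\alpha\sqrt{\log\log N}},
\end{equation}
with $\Phi$ the Gaussian distribution function. Once $|\alpha|\to\infty$, this says of the smaller count only that it is $o(N)$. Our main result is an asymptotic formula for both counts.

To state it, put
\[
k_0=\log\log N,\qquad \ell=\log\Delta,\qquad K=\frac{\ell}{\log2},\qquad\rho=\frac K{k_0},\qquad\beta_k=\frac{\Delta}{2^k\sqrt\ell}.
\]
Let $n^*$ be the product of the odd primes dividing $n$ to an odd power, let $\nu(n)$ be their number, and let $\A_k=\{n\leq N:\nu(n)=k\}$. For $u\geq0$, take independent random variables $\sigma$ and $\xi_q$, one for each odd prime $q$. Here $\sigma$ equals $\frac32,1,\frac34,\frac12$ with probabilities $\frac16,\frac16,\frac5{12},\frac14$, while $\xi_q$ equals $0$ with probability $q/(2q+2u)$ and $1$ otherwise. Define
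\begin{equation}\label{Y}
Y_u=\sqrt{\frac2\pi}\,\sigma\prod_{q>2}\Big(1+\frac{\xi_q}q\Big)\Big(1-\frac1q\Big)^{1/2},\qquad\Pi_u(\beta)=\E e^{-\beta Y_u}.
\end{equation}
The product converges almost surely. Each positive or negative moment of $Y_u$ is bounded when $u$ is bounded.

We shall refer to two statements about zeros.
\begin{itemize}
\item[(Z)] The supremum $\theta$ of the real parts of the zeros of the $L$-functions of real Dirichlet characters is less than $1$.
\item[(Z$^*$)] There is $\theta^*<1$ such that no finite-order Hecke $L$-function of any number field vanishes in $\Re s>\theta^*$.
\end{itemize}
The first was proved by OpenAI \cite{OAI}, with $\theta\leq7/8$. The second was proved by Cureton and Thorner \cite{CT}, with $\theta^*=31/32$; see also \cite{Liu1}. A proof that $\theta=1/2$ has been announced by Alp\"oge; see \cite{Liu2}. These works are recent preprints, so we name (Z) or (Z$^*$) in every statement that depends on them.

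\begin{theorem}[Main theorem]\label{main}
Fix $A>0$, and let $N,\Delta\to\infty$ with $\Delta\leq(\log N)^A$. Then
\begin{equation}\label{mainC}
C(N,\Delta)\sim\sum_{k}|\A_k|\big(1-\Pi_{k/k_0}(\beta_k)\big).
\end{equation}
There is an absolute constant $c>0$ such that, if $\Delta\leq(\log N)^{\log2+c}$, then also
\begin{equation}\label{mainE}
E(N,\Delta)\sim\sum_{k}|\A_k|\,\Pi_{k/k_0}(\beta_k).
\end{equation}
Given \textup{(Z)}, formula \eqref{mainE} holds throughout the range $\Delta\leq(\log N)^A$.
\end{theorem}

One recovers \eqref{gs} from \eqref{mainC} and the Erd\H os--Kac theorem. Away from the threshold the sums can be evaluated. Write
\[
Q(u)=u\log u-u+1,\qquad G(u)=\frac{2^{1-u}}{\Gamma(u)}\prod_{p>2}\frac{(1+u/p)(1-1/p)^u}{1-p^{-2}}.
\]

\begin{corollary}\label{cor}
If $\Delta\to\infty$ and $\rho\leq\frac12-\eps$ for a fixed $\eps>0$, then
\begin{equation}\label{small}
C(N,\Delta)\sim\frac{41}{24\pi}\prod_{p>2}\Big(1+\frac1{2p(p+1)}\Big)\cdot\frac{N\Delta}{\sqrt{\log N\log\Delta}}.
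\end{equation}
If $\Delta=(\log N)^{\rho\log2}$ with $\rho$ fixed, then the quantity
\begin{equation}\label{periodic}
\frac{G(\rho)}{\sqrt{2\pi K}}\,\Psi_\rho\Big(\log_2\frac{\Delta}{\sqrt\ell}\Big)\frac{N\ell^{\frac12\log_2\rho}}{(\log N)^{Q(\rho)}}
\end{equation}
is asymptotic to $C(N,\Delta)$ when $\frac12<\rho<1$, and to $E(N,\Delta)$ when $\rho>1$ \textup{(}using \textup{(Z)} if $\rho>1+c/\log 2$\textup{)}. Here $\log_2$ is the logarithm to base $2$, and $\Psi_\rho$ is the positive function of period $1$ given by
\[
\Psi_\rho(x)=\sum_{j\in\Z}\rho^{x-j}\big(1-\Pi_\rho(2^{x-j})\big)\quad(\rho<1),\qquad\Psi_\rho(x)=\sum_{j\in\Z}\rho^{x-j}\,\Pi_\rho(2^{x-j})\quad(\rho>1).
\]
\end{corollary}

Green and Soundararajan expect that nothing is missed once $\log\Delta$ is a large multiple of $\log N/\log\log N$. Our second theorem reaches a small multiple.

\begin{theorem}[Large $\Delta$]\label{large}
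Assume \textup{(Z)}. There is $c'>0$ such that the following holds for
\[
(\log N)^2\leq\Delta\leq\exp(c'\log N/\log\log N).
\]
Write $E(N,\Delta)=N\exp(-\kappa\,k_0Q(\rho))$. Then, as $N\to\infty$:
\begin{enumerate}
\item $\kappa\leq1+o(1)$;
\item $\kappa=1+o(1)$ if $K\leq k_0^{1/\theta}$;
\item $\kappa\gg_\eps1$ if $\ell\leq(\log N)^{1-\eps}$, and given \textup{(Z$^*$)}, $\kappa\gg1$ in the whole range.
\end{enumerate}
\end{theorem}

Thus $\log(N/E(N,\Delta))\asymp\log\Delta\cdot\log(\log\Delta/\log\log N)$ throughout. In particular, for some $c''>0$, all but $O(N^{1-c''})$ integers up to $N$ are covered when $\Delta=\exp(c'\log N/\log\log N)$.

The covering problem was introduced by Hanson and Vaughan \cite{HV} and taken up by Diao \cite{Diao}. The closest earlier work is \cite{GS}. There the integers with $k$ prime factors are studied for $|k-k_0|\leq k_0^{2/3}$, and the proportion of them missed when $\Delta\geq k^32^k$ is bounded, for typical $k$, by $O(1/\log k_0)$. Campos-Vargas \cite{CV} treats the covering of primes. Soundararajan and Vargas \cite{SV} construct missed integers for $\Delta$ almost as large as in Theorem \ref{large}. For a single form of growing discriminant, see Blomer and Granville \cite{BG} and Bourgain and Fuchs \cite{BF}.

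Theorem \ref{main} comes from two results about the individual sets $\A_k$. Put
\[
\varpi_k=\frac N{\log N}\frac{k_0^k}{k!}.
\]

\begin{theorem}[Local law]\label{local}
Fix $A$ and $B$. Uniformly for $(\log N)^{1/20}\leq\Delta\leq(\log N)^A$ and $k_0/10\leq k\leq Bk_0$, the number of covered integers in $\A_k$ is $(1+o(1))|\A_k|(1-\Pi_{k/k_0}(\beta_k))$.
\end{theorem}

\begin{theorem}[Tail bound]\label{tail}
Fix $A$ and $B$. Suppose that $\rho\geq1$, $\Delta\leq(\log N)^A$ and $\beta_k\geq1$. Then the number of missed integers in $\A_k$ is $\ll_{A,B}\varpi_k(\beta_k^{-B}+\Delta^{-c_1})$, where $c_1>0$ is absolute. Given \textup{(Z)}, the term $\Delta^{-c_1}$ may be omitted.
\end{theorem}

For $k\sim k_0$ and $\beta_k\asymp1$, Theorem \ref{local} is a version, with $\nu$ in place of $\Omega$, of the cutoff predicted in \cite{GS}. We need it far from $k_0$, and with a small relative error even when $\beta_k$ is a negative power of $\log N$. For \eqref{mainE} the essential point is Theorem \ref{tail}. When $\rho$ is large, $|\A_k|$ increases by a factor of about $\rho$ each time $k$ drops by one, while $\beta_k$ only doubles. The saving $\beta_k^{-1}$ that a second moment might give is then not enough.

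Here is an outline of the proofs. After fixing the small prime factors of $n$ and the approximate sizes of the large ones, we may treat the large ones as independent random primes. Genus theory then shows that the number of $d$ which are locally possible for $n$ is roughly Poisson, with mean $\beta_kY_{k/k_0}$. For large $\beta_k$ we restrict to prime $d$, whose ring class fields are independent, and take high moments.

The heuristic threshold $2^k$, the conditioning on small primes and the use of prime $d$ all come from \cite{GS}. Section \ref{s-high} extends the second moment of class group characters used in \cite{Diao,GS} to moments of growing order. Our use of the large sieve follows the counting of soluble conics, as in \cite{FI}.

Two remarks explain the limits of these results. First, let $p\equiv3\pmod4$ be a prime whose least non-residue exceeds $\Delta=p^\eps$. Every $n$ with $p\,\|\,n$ is missed, so $E(N,\Delta)\gg N\Delta^{-1/\eps}$ for $N\geq p$. Choose $N$ with $\Delta=(\log N)^{\rho\log2}$. Since $Q(\rho)/\rho\to\infty$, this contradicts \eqref{periodic} if $\rho$ is a large constant and $p$ is large. Hence \eqref{mainE} for all $A$ implies Vinogradov's conjecture for these primes.

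Second, we expect that $\kappa=1+o(1)$ throughout Theorem \ref{large}, but we do not prove this. Suppose it held for $K=k_0^b$ with $b>2$. Let $a$ be the product of the first $s$ odd primes, where $s\sim(1-1/b-\eps)K$. The integers $an'\leq N$ with $(a,n')=1$ would outnumber the missed integers. So $-d$ would be a square modulo $a$ for some positive $d\leq2^{(b/(b-1)+O(\eps))s}$. This would beat the bound $4^{s+o(s)}$ which the Generalised Riemann Hypothesis gives \cite[\S4]{SV}. When $\theta=\frac12$, part (2) reaches exactly this barrier.

\medskip
\emph{Notation.} The letters $p,q$ denote primes, $\omega(n)$ counts distinct prime factors, and $(\cdot,\cdot)_p$ is the Hilbert symbol. A value of $d$ may always be replaced by its squarefree part, so from now on $d$ is squarefree. Implied constants may depend on the fixed parameters, and some are ineffective.

\medskip
\emph{Plan of the paper.} Section \ref{s-ded} deduces the main theorem for $\Delta\geq(\log N)^{1/20}$. Section \ref{s-forms} collects facts on quadratic forms, and Section \ref{s-box} sets up the random model. Section \ref{s-count} counts the locally possible $d$. Theorems \ref{local} and \ref{tail} are proved in Sections \ref{s-local} and \ref{s-tail}. Section \ref{s-small} treats the remaining small $\Delta$, and Section \ref{s-large} proves Theorem \ref{large}.

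\section{The local law and the tail bound imply the main theorem}\label{s-ded}

\begin{lemma}\label{selberg}
Fix $B\geq2$.
\begin{enumerate}
\item If $k\leq Bk_0$ and $t\leq\sqrt N$ is odd and squarefree, then $\#\{n\in\A_k:t\mid n^*\}\ll B^{\omega(t)}\varpi_k/t$.
\item If $k/k_0\to u>0$, then $|\A_k|\sim G(u)\varpi_k$. For $n$ uniform in $\A_k$, the valuations of $n$ at finitely many fixed primes are asymptotically independent. Moreover $\P(2^j\,\|\,n)\to2^{-j-1}$, and $\P(q\mid n^*)\to u/(q+u)$ for odd $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Selberg's theorem \cite[Theorem II.6.3]{Ten} to
\[
\sum_n z^{\nu(n)}n^{-s}=(1-2^{-s})^{-1}\prod_{p>2}\frac{1+zp^{-s}}{1-p^{-2s}},
\]
and to the same product with finitely many factors removed. This gives (2), and (1) for $t=1$. If $t\mid n^*$ then $\nu(n/t)=k-\omega(t)$, so the general case of (1) follows.
\end{proof}

Let $\omega_z(n)$ count the primes $p\leq z$ dividing $n$. For $y\geq1$ and $z\geq3$,
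\begin{equation}\label{rankin}
\sum_{n\leq N}y^{\omega_z(n)}\leq N\prod_{p\leq z}\Big(1+\frac{y-1}p\Big)\leq N\exp\big((y-1)(\log\log z+1)\big).
\end{equation}
In particular $\sum_{k>Bk_0}|\A_k|\ll N(\log N)^{-Q(B)}$.

Suppose now that $(\log N)^{1/20}\leq\Delta\leq(\log N)^A$, and let $B$ be large in terms of $A$. Since $Q(1/10)>0.6$, the values of $k$ outside $[k_0/10,Bk_0]$ contribute $O(N(\log N)^{-0.6})$ to each side of \eqref{mainC}. By Landau's theorem $C(N,\Delta)\gg N(\log N)^{-1/2}$. So \eqref{mainC} follows from Theorem \ref{local}.

If $\rho\leq1$ then the right side of \eqref{mainE} is $\gg N$, and \eqref{mainE} follows by subtraction. Let $\rho>1$, and define $k_1$ by $\frac12<\beta_{k_1}\leq1$. The right side of \eqref{mainE} is
\[
\gg\varpi_{k_1}=N(\log N)^{-Q(\rho)+o(1)},
\]
so the terms $k>Bk_0$ may be ignored. Fix $J$. For $k_1-J\leq k\leq Bk_0$ we have $\Pi_{k/k_0}(\beta_k)\gg_J1$, and Theorem \ref{local} gives the number missed in $\A_k$ with relative error $o(1)$. For $k<k_1-J$ we have
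\[
\varpi_k\leq\rho^{k_1-k}\varpi_{k_1},\qquad\beta_k\geq2^{k_1-k-1},\qquad\Pi_{k/k_0}(\beta_k)\ll\beta_k^{-B}.
\]
We may assume $2^B\geq2\rho$. By Theorem \ref{tail}, these $k$ contribute $O(2^{-J}\varpi_{k_1}+N\Delta^{-c_1})$ to each side of \eqref{mainE}. The second term is absent under (Z), and it is $o(\varpi_{k_1})$ if $\rho-1$ is at most a small absolute constant. Letting $J\to\infty$ proves \eqref{mainE}.

We next evaluate the sums, which will prove Corollary \ref{cor}. Suppose that $\rho\leq\frac12-\eps$, with no lower bound on $\rho$. The weights $2^{-k}\varpi_k$ have total $N/\sqrt{\log N}$. They concentrate on $k\sim k_0/2$, where $\beta_k\to0$. Also $1-\Pi_u(\beta)\leq\beta\,\E Y_u$, with asymptotic equality as $\beta\to0$. So the right side of \eqref{mainC} is asymptotic to
\[
G(\tfrac12)\,\E Y_{1/2}\cdot N\Delta/\sqrt{\ell\log N}.
\]
As $\E\sigma=\frac{41}{48}$ and $\E\xi_q=\frac{q+1}{2q+1}$ for $u=\frac12$, this is the right side of \eqref{small}.

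For fixed $\rho>\frac12$ and $k=K+O(\log\ell)$, Stirling's formula gives
\[
|\A_k|\sim\frac{G(\rho)N}{\sqrt{2\pi K}(\log N)^{Q(\rho)}}\,\rho^{K-k},\qquad\rho^{K-k}=\ell^{\frac12\log_2\rho}\rho^{\log_2\beta_k}.
\]
The terms of \eqref{mainC} (if $\frac12<\rho<1$) or of \eqref{mainE} (if $\rho>1$) with $k\leq Bk_0$ decay geometrically as $\log_2\beta_k$ moves away from $0$. Summing gives \eqref{periodic}.

\section{Background on quadratic forms}\label{s-forms}

The classical facts used here are in \cite{Cox}. Let $\Cl_d$ be the class group of primitive positive definite forms of discriminant $-4d$. Its identity is $x^2+dy^2$, and its order is $h_d\ll\sqrt d\log2d$. If two classes represent $n_1$ and $n_2$, their product represents $n_1n_2$. A class and its inverse represent the same integers.

\subsection{Local conditions}
We say that $d$ is \emph{admissible} for $n$ if $(n,-d)_p=1$ for every $p$, and it is not the case that $d\equiv3$ and $n\equiv2\pmod4$. The last requirement is counted among the conditions at $2$. If $n=x^2+dy^2$, then $d$ is admissible. By the product formula, the condition at any one odd prime follows from all the others.

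Let $\sigma_1(n)$ be the proportion of odd classes $d\bmod8$ which satisfy the conditions at $2$. Let $\sigma_2(n)$ be the corresponding proportion of the classes $d\equiv2,6,10,14\pmod{16}$. Put $\sigma(n)=\sigma_1(n)+\frac12\sigma_2(n)$. For $n=2^vn'$ with $n'$ odd, the formula for the Hilbert symbol gives
\begin{equation}\label{sigma}
(\sigma_1,\sigma_2)=\begin{cases}(1,1)&\text{if $v$ is even and }n'\equiv1\pmod8,\\(1,0)&\text{if $v$ is even and }n'\equiv5\pmod8,\\(\frac14,\frac12)&\text{if }v=1,\\(\frac12,\frac12)&\text{otherwise.}\end{cases}
\end{equation}
In particular some odd class $d\bmod8$ always satisfies the conditions at $2$. If $v=j$ with probability $2^{-j-1}$ and $n'$ is uniform modulo $8$, then $\sigma(n)$ has the law of $\sigma$ in \eqref{Y}.

\begin{lemma}\label{genus}
If $p^v\,\|\,n$ and $d$ satisfies the conditions at $p$, then some class of $\Cl_d$ represents $p^v$. If $d$ is admissible for $n$, then every class representing $n$ lies in $\Cl_d^2$.
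\end{lemma}

\begin{proof}
Squares are represented by the identity, so let $v$ be odd. If $p$ is odd, then $p\mid d$ or $\leg{-d}p=1$, and a primitive form represents $p$. If $p=2$ and $d\not\equiv3\pmod4$, one of the forms $(2,0,d/2)$ and $(2,2,(d+1)/2)$ is primitive. If $p=2$ and $d\equiv3\pmod4$, then $d\equiv7\pmod8$ and $v\geq3$. In that case $(8,2b,(b^2+d)/8)$ is primitive for $b=1$ or $b=3$.

Suppose that a class represents $n$, and also an integer $n_1$ coprime to $2d$. Then $nn_1=x^2+dy^2$, so $(n_1,-d)_p=1$ for all $p$. Every genus character is therefore trivial on the class, and by Gauss's theorem the class is a square.
\end{proof}

\subsection{Signed products}
The following is a variant of the second moment argument of Erd\H os and R\'enyi \cite{ER}.

\begin{lemma}\label{signs}
Let $\Cl$ be a finite abelian group, let $\U$ be a subgroup containing $\Cl^2$, and let $\cc\in\Cl$. Let $\cc_1,\dots,\cc_r$, where $r\geq1$, be independent and uniform on given cosets of $\U$, with $\cc\cc_1\cdots\cc_r\in\U$. Then $\cc\cc_1^{\pm1}\cdots\cc_r^{\pm1}=1$ for some choice of signs with probability at least $(|\U[2]|+2^{1-r}|\U|)^{-1}$.
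\end{lemma}

\begin{proof}
Let $Z$ count the successful choices of signs, so that $\E Z=2^r/|\U|$. Take two choices which are neither equal nor opposite. Let $\mathfrak a$ be the signed product over the indices where they differ, and $\mathfrak b$ the rest of the product. If both succeed then $\mathfrak a^2=1$ and $\mathfrak b=\mathfrak a^{-1}$. This has probability at most $|\U[2]|/|\U|^2$. Hence $\E Z^2\leq2^{r+1}/|\U|+4^r|\U[2]|/|\U|^2$. Now use $\P(Z>0)\geq(\E Z)^2/\E Z^2$.
\end{proof}

\subsection{Ring class fields}
Let $H_d$ be the ring class field of $\Z[\sqrt{-d}]$. It is unramified over $\Q(\sqrt{-d})$ outside $2$. Its Galois group over $\Q$ is $\Cl_d\rtimes\Z/2\Z$, the second factor acting by inversion. A prime $p\nmid2d$ is represented by $\cc$ exactly when its Frobenius class is $\{\cc,\cc^{-1}\}$. If $d$ is prime, then $|\Cl_d[2]|\leq2$. Let $\zeta_8$ be a primitive eighth root of unity.

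\begin{lemma}\label{galois}
For an odd prime $d$, restriction to $H_d$ identifies $\Gal(H_d(\zeta_8)/\Q(\zeta_8))$ with $\Cl_d^2\rtimes\langle\iota\rangle$ for some $\iota\notin\Cl_d$. The fields $H_d(\zeta_8)$, for distinct odd primes $d$, are linearly disjoint over $\Q(\zeta_8)$.
\end{lemma}

\begin{proof}
Embed $\Gal(H_d(\zeta_8)/\Q)$ in $\Gal(H_d/\Q)\times(\Z/8\Z)^\times$. An inertia group at $d$ is generated by some $(\iota,1)$ with $\iota\notin\Cl_d$. Its conjugates generate $\Cl_d^2\rtimes\langle\iota\rangle$. The quotient by this subgroup has exponent $2$. So the fixed field is multiquadratic and unramified outside $2$, and it must be $\Q(\zeta_8)$.

In a compositum of these fields, the inertia groups at $d$ therefore generate a subgroup which maps onto $\Gal(H_d(\zeta_8)/\Q(\zeta_8))$ and acts trivially on all the other fields. This proves the second claim.
\end{proof}

For composite $d$ the fields can be entangled; see \cite{CV}.

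\section{Decomposition into boxes}\label{s-box}

Put $\eta=\exp(-k_0^3)$, and let $m$ be a positive even integer. We work in one of two settings.
\begin{itemize}
\item[(I)] $\Delta\leq(\log N)^A$, $m$ is fixed, and $z=\exp((\log N)^\eps)$ with $\eps>0$ fixed and small.
\item[(II)] (Z) holds, $\ell\leq k_0^2$, $m\leq A_1\log k_0$ with $A_1$ fixed, and $z=\exp(k_0^{A_1+10})$.
\end{itemize}
Setting (II) is used only in Section \ref{s-sharp}.

Divide $(z,\infty)$ into the intervals $(z(1+\eta)^i,z(1+\eta)^{i+1}]$. Take an integer $a\leq z^{k_0^3}$ with no prime factor above $z$, and $r\geq1$ distinct intervals $I_1,\dots,I_r$. The set of all $n=ap_1\cdots p_r$ with $p_i\in I_i$ is a \emph{box}, provided that it lies in $[1,N]$. On a box, $\nu(n)=\nu(a)+r$ is constant. For $n$ uniform in a box, the $p_i$ are independent.

The boxes are disjoint, and they omit $O(N\eta^{c_0})$ integers up to $N$, for an absolute $c_0>0$. Indeed, $O(N\eta k_0)$ integers have two prime factors, possibly equal, in one interval. The part composed of primes up to $z$ exceeds $z^{k_0^3}$ for $O(Ne^{-c_0k_0^3})$ integers, by \cite[Theorem 07]{HT}. Any other omitted integer is at most $z^{k_0^3}\leq\sqrt N$, or exceeds $N(1+\eta)^{-\log N}$.

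\begin{lemma}\label{cheb}
Let $S$ be a set of at most $m$ squarefree integers up to $\Delta$. Let $F$ be generated by the $\sqrt{-d}$, and $H$ by $\zeta_8$ and the $H_d$, for $d\in S$. Let $\mathcal K$ be a conjugacy class of $\Gal(H/\Q)$ contained in $\Gal(H/F)$. In each of our intervals, the proportion of primes with Frobenius class $\mathcal K$ is $(1+O(\eta))|\mathcal K|/[H:\Q]$.
\end{lemma}

\begin{proof}
The extension $H/F$ is abelian, of conductor dividing $8$. Let $n_F$ and $D_F$ be the degree and absolute discriminant of $F$, and put $\mathcal L=\log(D_F(8n_F)^{n_F})\ll m2^m(\ell+1)$. By Thorner and Zaman \cite[Theorem 1.4]{TZ}, if $\log x$ exceeds a constant multiple of $\mathcal L$, the number of such primes up to $x$ is
\[
\frac{|\mathcal K|}{[H:\Q]}\big(\operatorname{Li}(x)\pm\operatorname{Li}(x^{1-\lambda})\big)\Big(1+O\big(e^{-c\log x/\mathcal L}+e^{-c\sqrt{\log x/n_F}}\big)\Big),
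\]
with $c>0$ absolute. The term involving $\lambda$ occurs only if $\zeta_H$ has an exceptional simple real zero $1-\lambda$.

By Stark \cite[Theorem 3]{Stark}, a simple real zero of $\zeta_H$ in $(0,1)$ is a zero of the zeta function of a quadratic subfield. The discriminant of this subfield is at most $8\Delta^m$ in size. So $\lambda\gg(\log N)^{-\eps/2}$ in setting (I), by Siegel's theorem, and $\lambda\geq1-\theta$ in setting (II). In both settings the count is $(1+O(\eta^2))|\mathcal K|\operatorname{Li}(x)/[H:\Q]$ for $x\geq z$. The lemma follows on taking differences.
\end{proof}

Likewise, in setting (I), the Siegel--Walfisz theorem shows that the primes of each interval are equidistributed, with relative error $O(\eta)$, to any modulus at most $(\log N)^{O(1)}$.

\begin{lemma}\label{hasse}
Let $n$ be uniform in a box, and let $d\leq\Delta$. The probability that $d$ is admissible for $n$ but $n$ is not of the form $x^2+dy^2$ is $O(h_d4^{-r})$.
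\end{lemma}

\begin{proof}
We may suppose that $d$ is admissible for some element of the box. By Lemma \ref{genus} we can fix a class $\cc$ representing $a$. On the event in question each $p_i$ is represented by a class $\cc_i$, the product $\cc\cc_1\cdots\cc_r$ is a square, and no signed product $\cc\prod\cc_i^{\pm1}$ is trivial.

Put $g=|\Cl_d[2]|=[\Cl_d:\Cl_d^2]$. By Lemma \ref{cheb}, and Lemma \ref{signs} with $\U=\Cl_d$, the probability is
\[
\ll2^{-r}\Big(\frac1g-\frac1{g+2^{1-r}h_d}\Big)\leq2h_d4^{-r}.\qedhere
\]
\end{proof}

\section{Counting admissible values of \texorpdfstring{$d$}{d}}\label{s-count}

In Sections \ref{s-count}--\ref{s-tail} we are in setting (I), with $\Delta\geq(\log N)^{1/20}$ and $k\leq Bk_0$, except where we say otherwise. We may assume that $B$ is an integer with $B\geq2A+2$. Take $m\geq8B$ and put $\delta=1/(100m)$. Finally take $\eps$ sufficiently small in terms of $A,B,m$.

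By \eqref{rankin} with $y=1/\eps$, the number of $n$ with $\nu(a)>\delta K$ is $O(N(\log N)^{-D})$, where $D\to\infty$ as $\eps\to0$. Such a quantity is negligible in Theorems \ref{local} and \ref{tail}. So we discard these boxes, together with the integers lying in no box. Sums marked with a prime are over the remaining integers. Writing $\beta=\beta_k$, we have on each remaining box in $\A_k$
\begin{equation}\label{sizes}
2^{\nu(a)}\leq\Delta^\delta,\qquad\log a\leq(\log N)^{2\eps},\qquad2^{-r}\Delta\leq\beta\Delta^{2\delta}.
\end{equation}

\subsection{Small primes}
Put $w_0=\sqrt\ell$ and $W=8\prod_{2<q\leq w_0}q=\Delta^{o(1)}$. Divide each box into \emph{cells} according to the class of $b=p_1\cdots p_r$ modulo $W$. These have equal sizes, up to a factor $1+O(r\eta)$.

For odd $q$, put $\xi_q(n)=0$ if $q\nmid n^*$ and $n$ is not a square in $\Q_q$, and put $\xi_q(n)=1$ otherwise. Define
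\[
Y(n)=\sqrt{\frac2\pi}\,\sigma(n)\prod_{2<q\leq w_0}\Big(1+\frac{\xi_q(n)}q\Big)\Big(1-\frac1q\Big)^{1/2}.
\]
This is constant on cells, and $(\log\ell)^{-1}\ll Y(n)\ll\log\ell$.

\begin{lemma}\label{Ylaw}
Let $k\geq k_0/10$, and let $n$ be uniform in $\A_k$. Then $\E Y(n)^2\ll1$, and $\E Y(n)^{-j}\ll_j1$ for $j>0$. If $k/k_0\to u$, then $Y(n)$ converges in law to $Y_u$.
\end{lemma}

\begin{proof}
On a box, $\xi_q(n)=1$ for $q\mid a^*$. The other $\xi_q(n)$ with $q\leq w_0$, and the odd part of $n$ modulo $8$, are jointly uniform up to a factor $1+o(1)$. For a fair bit $\xi$, the $j$th moment of $(1+\xi/q)(1-1/q)^{1/2}$ is $1+O_j(q^{-2})$. So the negative moments are bounded on each box. The second moment on a box is $\ll\sum_{t\mid a^*}3^{\omega(t)}/t$, and this has bounded mean by Lemma \ref{selberg}(1).

Similarly, the contribution of the primes $q>v$ to $\log Y(n)$ has mean modulus $\ll v^{-1/2}+\sum_{q\mid a^*,\,q>v}1/q$ on a box. Its mean modulus on $\A_k$ is thus $O(v^{-1/2})+o(1)$. For fixed $v$, Lemma \ref{selberg}(2) and \eqref{sigma} show that $\sigma(n)$ and the $\xi_q(n)$ with $q\leq v$ have the limiting law used in \eqref{Y}. Now let $v\to\infty$.
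\end{proof}

\subsection{Character sums}
We use the following case of \cite[Theorem 13.2]{Kou}. Let $f$ be multiplicative with $|f|\leq1$, and let $\alpha\in\{0,\frac12\}$. Suppose that $\sum_{p\leq x}f(p)\log p=\alpha x+O_J(x(\log x)^{-J})$ for all $x\geq x_0$ and all $J$. Then for $\log x\geq(\log x_0)^2$ and every $J$,
\begin{equation}\label{lsd}
\sum_{n\leq x}f(n)=\begin{cases}c_fx(\pi\log x)^{-1/2}+O\big(x(\log x_0)^2(\log x)^{-3/2}\big)&\text{if }\alpha=\frac12,\\O_J\big(x(\log x_0/\log x)^J\big)&\text{if }\alpha=0,\end{cases}
\end{equation}
where $c_f=\prod_p(1-1/p)^{1/2}\sum_{j\geq0}f(p^j)p^{-j}$.

\begin{lemma}\label{sieve}
Let $\Delta^{1/4}\leq y\leq\Delta$ and $T_0\geq1$. Let $c_e$ be supported on odd squarefree $e\leq y$, with $|c_e|\leq1$. Then
\[
\sideset{}{'}\sum_{n\in\A_k}\ \sum_{t\mid a^*,\ t>T_0}\Big|\sum_ec_e\leg et\Big|\ll\varpi_k\,y\,(T_0^{-1/3}+\Delta^{-1/30}).
\]
\end{lemma}

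\begin{proof}
Summing over odd squarefree $t\in(T,2T]$, we have
\[
\sum_t\Big|\sum_ec_e\leg et\Big|^2\ll Ty^2(T^{-1}+y^{-1/3}).
\]
For $T\leq\sqrt y$ this follows from the large sieve bound $O((T^2+y)y)$. For $\sqrt y<T\leq y^5$ it follows from Heath-Brown's bound $(Ty)^{o(1)}(T+y)y$ in \cite{HB}. For $T>y^5$, extend the sum to all odd $t$ and expand the square, to get $O(Ty+y^4)$.

By Lemma \ref{selberg}(1) and Cauchy--Schwarz, the range $(T,2T]$ contributes
\[
\ll\varpi_k\,y\,(\log2T)^{B^2}(T^{-1/2}+y^{-1/6}).
\]
Sum this over dyadic $T\geq T_0$ with $\log T\leq(\log N)^{2\eps}$.
\end{proof}

Let $w$ be either $w_0$ or $w_1=\ell^{2B}$. For $t$ odd and squarefree and $\psi$ a character modulo $8$, put
\[
S_w(y;t,\psi)=\sum_{e\leq y}2^{-\omega(e)}\psi(e)\leg et,
\]
where $e$ runs over squarefree integers with no prime factor up to $w$. Let $\psi_0$ be the principal character. By \eqref{lsd} with $x_0=\exp(\ell^{1/10})$,
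\begin{equation}\label{Smain}
S_w(y;1,\psi_0)\sim\frac y{\sqrt{\pi\log y}}\prod_{q\leq w}\Big(1-\frac1q\Big)^{1/2}\qquad(\Delta^{1/4}\leq y\leq\Delta).
\end{equation}

Let $\mathcal Y$ consist of the $O(\ell^2)$ points $\Delta(1+1/\ell)^{-i}$ in $[\Delta^{1/4},\Delta]$. Define
\[
R(a)=\sum_{y\in\mathcal Y}\ \sum_{w\in\{w_0,w_1\}}\ \sum_{\substack{t\mid a^*,\ \psi\\(t,\psi)\neq(1,\psi_0)}}\frac{|S_w(y;t,\psi)|}y,\qquad s_w(a)=\prod_{q\mid a^*,\ q>w}\Big(1+\frac1q\Big)-1.
\]
For $t\leq T_0=\ell^{3B+12}$, the Siegel--Walfisz theorem and \eqref{lsd} bound each term of $R(a)$ by $O_J(\ell^{-J})$. For larger $t$ we use Lemma \ref{sieve}. With Lemma \ref{selberg}(1) for the second sum below, we obtain
\begin{equation}\label{Rmean}
\sideset{}{'}\sum_{n\in\A_k}R(a)\ll\varpi_k\ell^{-B-2},\qquad\sideset{}{'}\sum_{n\in\A_k}s_{w_0}(a)\ll\varpi_k\sum_{t>w_0}\frac{B^{\omega(t)}}{t^2}\ll\varpi_k\ell^{-1/4}.
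\end{equation}
Since $\nu(a)\leq\ell$, we always have $s_{w_0}(a)\ll\log\ell$ and $s_{w_1}(a)\ll1/\ell$.

Call a cell \emph{$w$-good} if $R(a)\leq\ell^{-2}$ and $s_w(a)\leq\ell^{-1/8}$. The cells that are not $w_0$-good contain $O(\varpi_k\ell^{-1/8})$ elements of $\A_k$. Those that are not $w_1$-good contain $O(\varpi_k\ell^{-B})$.

\subsection{The weighted count}
Fix a cell, and write $Y=Y(n)$. Let $\D_w$ be the set of $d\leq\Delta$ which have no prime factor in $(w_0,w]$ and satisfy the conditions for admissibility at all $p\leq w_0$. This set depends only on the cell. Let $d^\sharp$ and $a_1$ be the parts of $d$ and $a^*$ composed of primes above $w_0$. Put
\[
g(d)=2^{1-r-\omega(d^\sharp)}\prod_{p\mid a_1}\frac{1+\leg{-d}p}2,\qquad\Lambda(e)=\sum_{d\in\D_w,\ e\mid d}g(d).
\]

\begin{lemma}\label{count}
We have
\[
\Lambda(1)=\beta Y\big(1+o(1)+O(\ell R(a))\big)\prod_{w_0<q\leq w}(1-1/q)^{1/2}.
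\]
If $e$ has no prime factor up to $w_0$, then $\Lambda(e)\ll\beta\Delta^{2\delta}/e$. If also $e\leq\sqrt\Delta$, then $\Lambda(e)\ll\beta Y(1+\ell R(a))/e$.
\end{lemma}

\begin{proof}
The bound $\beta\Delta^{2\delta}/e$ is immediate from \eqref{sizes}. Let $e\leq\sqrt\Delta$, and write $d=fee'$, where $f=\Delta^{o(1)}$ is composed of primes up to $w_0$. The conditions at the odd primes $q\leq w_0$ have two effects. They require $\xi_q(n)=1$ for each odd $q\mid f$, and they prescribe $\leg{e'}q$ for each $q\mid a^*$. The conditions at $2$ confine $e'$ to a proportion $\sigma_j(n)$ of the odd classes modulo $8$, where $j=(f,2)$.

Drop the requirement $(e,e')=1$. This increases the sum, and changes nothing if $e=1$. The sum over $e'\leq y=\Delta/(fe)$ has non-negative terms, so it lies between its values at the neighbouring points of $\mathcal Y$. At those points we expand all the conditions in the characters $\psi(e')\leg{e'}t$ with $t\mid a^*$. By \eqref{Smain}, the contribution of $f$ is then
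\[
2^{1-r-\nu(a)-\omega(e)}\frac y{\sqrt{\pi\log y}}\prod_{q\leq w}\Big(1-\frac1q\Big)^{1/2}\big(\sigma_j(n)+o(1)+O(\ell R(a))\big).
\]
Here $r+\nu(a)=k$ and $\log y\asymp\ell$, with $\log y\sim\ell$ if $e=1$. It remains to note that $\sigma(n)\geq\frac12$ and
\[
\sum_f\frac{\sigma_{(f,2)}(n)}f=\sigma(n)\prod_{2<q\leq w_0}\Big(1+\frac{\xi_q(n)}q\Big).\qedhere
\]
\end{proof}

\section{Proof of the local law}\label{s-local}

Let $n$ be uniform in a fixed cell, and suppose that $\beta\leq\ell$.

\begin{lemma}\label{joint}
Up to factors $1+O(r\eta)$, the following hold.
\begin{enumerate}
\item An integer $d\in\D_w$ is admissible with probability $2^{\omega((d,a_1))}g(d)$.
\item Let $d_1,\dots,d_j\in\D_w$, where $j\leq m$, be coprime to $a_1$ and have $g(d_i)\neq0$. Suppose that the $-d_i$ generate a subgroup of rank $j'$ in $\Q^\times/\Q^{\times2}$. Then they are all admissible with probability $2^{(1-r)j'-\omega(d_1^\sharp\cdots d_j^\sharp)}$.
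\end{enumerate}
\end{lemma}

\begin{proof}
Work modulo the least common multiple of $W$ and the $d_i^\sharp$, which is $(\log N)^{O(1)}$. Up to the stated factor, $p_1,\dots,p_{r-1},b$ are independent uniform reduced residues, subject only to the condition on $b$ modulo $W$.

By the product formula we may ignore the condition at $p_r$. At a prime $p\mid a_1$ with $p\nmid d$, the condition is $\leg{-d}p=1$, which is not random. At a prime $q\mid d^\sharp$, the condition prescribes $\leg bq$, and the prescribed value does not depend on $d$ if $q\nmid a_1$. At $p_i$ with $i<r$, the condition is $\leg{-d}{p_i}=1$. All other conditions hold automatically. Both statements follow.
\end{proof}

Let $X$ count the admissible $d\in\D_w$ coprime to $a_1$. Let $\mu$ be the sum of $g(d)$ over all $d\in\D_w$ coprime to $a_1$. On a $w$-good cell, Lemma \ref{count} gives $0\leq\Lambda(1)-\mu\leq\sum_{q\mid a_1}\Lambda(q)=o(\beta Y)$. Hence on such a cell
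\begin{equation}\label{mu}
\mu\asymp\beta Y,\qquad\mu\sim\beta Y\ \text{ if }w=w_0,\qquad\Lambda(e)\ll\mu e^{-3/4},
\end{equation}
the last for all $e$ with no prime factor up to $w_0$. Write $(X)_j=X(X-1)\cdots(X-j+1)$.

\begin{proposition}\label{moments}
On a $w$-good cell, for $1\leq j\leq m$,
\[
\E(X)_j=\mu^j(1+O(w^{-1/2}))+O(\beta\Delta^{-1/4}).
\]
\end{proposition}

\begin{proof}
Expand both $\E(X)_j$ and $\mu^j$ as sums over tuples $(d_1,\dots,d_j)$. If the rank is $j$ and the $d_i^\sharp$ are pairwise coprime, then the corresponding terms agree up to $1+O(r\eta)$, by Lemma \ref{joint}.

There are $O(\Delta^{j-1})$ tuples of rank below $j$, including those with repetitions. By \eqref{sizes} they contribute $O(\Delta^{-1}(\beta\Delta^{2\delta})^j)$ to $\mu^j$.

Now consider tuples of distinct integers, of rank $j'<j$. Such a tuple is determined, up to $O(1)$ choices, by $j'$ entries which form a basis. The product of some $i\geq2$ of these entries and one further entry is a square. By the divisor bound there are at most $\Delta^{(i+1)/2+o(1)}\leq\Delta^{i-1/2+o(1)}$ choices for these $i+1$ entries. So there are at most $\Delta^{j'-1/2+o(1)}$ such tuples, and they contribute at most $\Delta^{-1/2+o(1)}(\beta\Delta^{2\delta})^{j'}$ to $\E(X)_j$. This bound and the previous one are $O(\beta\Delta^{-1/4})$.

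For the remaining tuples, let $e_i$ be the product of the primes which divide $d_i^\sharp$ and some other entry. The term in either sum is $\ll\prod_i2^{\omega(e_i)}g(d_i)$. The $e_i$ are not all $1$. Each prime dividing one of them exceeds $w$ and divides at least two. By \eqref{mu}, the total is
\[
\ll\sum_{(e_i)}\prod_i2^{\omega(e_i)}\Lambda(e_i)\ll\mu^j\Big(\prod_{q>w}\big(1+O(q^{-3/2})\big)-1\Big)\ll\mu^jw^{-1/2}.\qedhere
\]
\end{proof}

By Lemma \ref{hasse} and \eqref{sizes}, on every box
\begin{equation}\label{fail}
\P(\text{some $d\leq\Delta$ is admissible, but $n$ is missed})\ll\Delta^{3/2}\ell\,4^{-r}\ll\beta\Delta^{-1/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
It suffices to treat $\beta\leq T$ for each fixed $T$. Indeed, if $\beta>T$ we may decrease $\Delta$ until $\beta=T$. Then $\Delta$ is still at least $2^k\geq(\log N)^{1/20}$, and $\Pi_{k/k_0}(T)\ll1/T$. For $\beta\leq T$ we have $1-\Pi_{k/k_0}(\beta)\asymp\beta$, so errors of size $o(\beta\varpi_k)$ are acceptable.

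Take $w=w_0$, so that every admissible $d\leq\Delta$ lies in $\D_w$. Let $X'$ count the admissible $d$ with $(d,a_1)>1$. By Lemmas \ref{joint} and \ref{count}, on any cell
\[
\E X'\ll\sum_{e\mid a_1,\ e>1}\Lambda(e)\ll\beta Y(1+\ell R(a))s_{w_0}(a)+\beta\Delta^{-1/4}.
\]
On good cells this is $o(\beta Y)$. On any cell, $\E(X+X')\ll\beta(\log\ell)^2(1+\ell R(a))$. By \eqref{Rmean}, the cells that are not good therefore contain $o(\beta\varpi_k)$ covered integers.

Fix $T'$. By the second moment in Lemma \ref{Ylaw}, the good cells with $Y>T'$ contain $O(\beta\varpi_k/T')$ covered integers, with a constant independent of $m$. On a good cell with $Y\leq T'$, the Bonferroni inequalities, Proposition \ref{moments} and \eqref{mu} give
\[
\big|\P(X>0)-(1-e^{-\beta Y})\big|\leq2(\beta Y)^m/m!+o(\beta).
\]
The same bounds as for covered integers apply to the sum of $1-e^{-\beta Y(n)}$ over the excluded cells. We use \eqref{fail}, and let $N$, then $m$, then $T'$ tend to infinity. This shows that the number of covered integers in $\A_k$ is
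\[
\sum_{n\in\A_k}\big(1-e^{-\beta Y(n)}\big)+o(\beta\varpi_k).
\]

By compactness we may assume that $k/k_0\to u$. Then $Y(n)$ and $Y_{k/k_0}$ both converge in law to $Y_u$, with bounded second moments. The functions $y\mapsto(1-e^{-\beta y})/\beta$ are $1$-Lipschitz on $[0,\infty)$, so their expectations converge uniformly in $\beta$. This completes the proof.
\end{proof}

\section{Proof of the tail bound}\label{s-tail}

\subsection{The range \texorpdfstring{$1\leq\beta\leq\ell$}{of small beta}}
Here $k\geq k_0/2$. Take $w=w_1$ and a $w_1$-good cell on which $\mu\geq1$. Write $(X-\mu)^m=\sum_jb_j(X)_j$, so that $b_j\ll\mu^{m-j}$. The sum $\sum_jb_j\mu^j$ is the $m$th central moment of a Poisson variable of mean $\mu$, which is $O(\mu^{m/2})$. By Proposition \ref{moments} and \eqref{mu},
\[
\P(X=0)\leq\mu^{-m}\E(X-\mu)^m\ll(\beta Y)^{-m/2}+\ell^{-B}.
\]
The final bound is trivial when $\mu<1$. Average it using Lemma \ref{Ylaw}, and add \eqref{fail} and the cells that are not $w_1$-good. The number of missed integers in $\A_k$ is $\ll\varpi_k(\beta^{-m/2}+\ell^{-B})\ll\varpi_k\beta^{-B}$.

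\subsection{Prime values of \texorpdfstring{$d$}{d}}
For a positive integer $a$ and an odd class $d_0\bmod8$, consider the primes $d\in(\Delta/2,\Delta]$ with $d\equiv d_0\pmod 8$ and $\leg{-d}p=1$ for all $p\mid a^*$. Let $V(a)$ be the least number of such primes, as $d_0$ varies.

\begin{proposition}\label{primes}
In either setting of Section \ref{s-box}, and on any box,
\[
\P(n\text{ is missed})\leq(m^2/\mu_0)^{m/2}+O(\eta^{1/2}),\qquad\text{where }\ \mu_0=\frac{V(a)}{2^{r+1}+2\max_{d\leq\Delta}h_d}.
\]
\end{proposition}

\begin{proof}
We may assume $\mu_0\geq1$. Condition on the classes of all the $p_i$ modulo $8$. Choose $d_0$ satisfying the conditions at $2$, and let $\D$ be the corresponding set of primes. For $d\in\D$, fix a class $\cc\in\Cl_d$ representing $a$, using Lemma \ref{genus}. Let $\mathcal B_d$ be the event that each $p_i$ is represented by a class $\cc_i\in\Cl_d$, and that $\cc\prod\cc_i^{\pm1}=1$ for some signs. On $\mathcal B_d$ the integer $n$ is covered.

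Replace the Frobenius elements of the $p_i$ by independent uniform elements of the Galois group, with the given restrictions to $\Q(\zeta_8)$. By Lemma \ref{galois}, the events $\mathcal B_d$ then become independent. Call their probabilities $\pi_d$. By the same lemma, each element lies in $\Cl_d$ with probability $\frac12$, and is then uniform on a fixed coset of $\Cl_d^2$.

If all the $p_i$ split in $\Q(\sqrt{-d})$, then $d$ is admissible, because the condition at the prime $d$ follows from the others. So these cosets satisfy $\cc\prod\cc_i\in\Cl_d^2$, by Lemma \ref{genus}. Lemma \ref{signs} with $\U=\Cl_d^2$ gives $\pi_d\geq(2^{r+1}+2h_d)^{-1}$. Thus $\mu_1=\sum_d\pi_d\geq\mu_0$.

Let $Z$ count the events that occur. In the independent model, a term in the expansion of $\E(Z-\mu_1)^m$ vanishes unless each of its indices is repeated. Hence $\E(Z-\mu_1)^m\leq m^m\mu_1^{m/2}$.

On $\bigcap_{d\in S}\mathcal B_d$ every $p_i$ splits in every $\Q(\sqrt{-d})$ with $d\in S$. So for $|S|\leq m$, Lemma \ref{cheb} shows that the true probability of this event is $(1+O(r\eta))\prod_{d\in S}\pi_d$. The true moment therefore differs from the model by $O((2\Delta)^mr\eta)=O(\eta^{1/2})$. Markov's inequality finishes the proof.
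\end{proof}

To estimate $V(a)$ we use the identity
\begin{equation}\label{expand}
\sum_{\substack{\Delta/2<d\leq\Delta\\d\equiv d_0\ (8)}}\log d\prod_{p\mid a^*}\Big(1+\leg{-d}p\Big)=\frac14\sum_{\psi\bmod8}\ \sum_{t\mid a^*}\psi(d_0)\leg{-1}t\sum_{\Delta/2<d\leq\Delta}\psi(d)\leg dt\log d,
\end{equation}
in which $d$ runs over primes. Those dividing $a^*$ contribute at most $\nu(a)2^{\nu(a)}\ell$. Under (Z), the explicit formula evaluates each inner sum with error $O(\Delta^\theta\ell^2\log2a)$. Hence, under (Z),
\begin{equation}\label{V}
V(a)\gg\frac\Delta{2^{\nu(a)}\ell}\qquad\text{whenever}\qquad2^{\nu(a)}\log2a\leq\Delta^{1-\theta}\ell^{-3}.
\end{equation}

\subsection{The range \texorpdfstring{$\beta>\ell$}{of large beta}}
It is enough to show that
\begin{equation}\label{Vgoal}
V(a)\gg\beta^{-1/4}\Delta/(2^{\nu(a)}\ell)
\end{equation}
outside an acceptable set. For then, as $\ell<\beta\leq\Delta$,
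\[
\mu_0\gg\min\big(\beta^{3/4}\ell^{-1/2},\ \beta^{-1/4}\Delta^{1/2-\delta}\ell^{-2}\big)\gg\beta^{1/5}.
\]
Proposition \ref{primes} with $m\geq10B$ then bounds the proportion missed by $O(\beta^{-B})$. Under (Z), choose $m$ so large that $\delta<(1-\theta)/3$. Then \eqref{Vgoal} holds on every remaining box, by \eqref{sizes} and \eqref{V}.

Without (Z), put $P=\Delta^{c_2}$, with $c_2\leq1/10$ a small absolute constant. Gallagher's prime number theorem, in the form \cite[Lemma 4.3]{MV}, states that
\[
\sum_{\chi}\Big|\sum_{\Delta/2<p\leq\Delta}\chi(p)\log p-m_\chi\Big|\ll\Delta e^{-c_3/c_2}.
\]
Here $c_3>0$ is absolute, and $\chi$ runs over primitive characters of conductor at most $P$. We have $m_\chi=\sum_{\Delta/2<j\leq\Delta}1$ for the trivial character. For the exceptional character, with zero $1-\lambda$ where $\lambda\ll1/\log P$, we have $m_\chi=-\sum_{\Delta/2<j\leq\Delta}j^{-\lambda}$. Otherwise $m_\chi=0$. If the exceptional character exists, the right side may be multiplied by $\lambda\log P$.

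It follows that the terms $t\leq P/8$ contribute $\gg\Delta$ to \eqref{expand}, unless the exceptional character occurs among them. If it does, and has conductor $q_1$, then they contribute
\[
\gg\Delta\min(1,\lambda\ell)\gg\Delta q_1^{-1/(8B)}
\]
by Siegel's theorem. In that case $q_1\mid8a^*$. If $q_1>\beta^{2B}$, then by Lemma \ref{selberg}(1) this happens for only $O(\varpi_k\beta^{-B})$ elements of $\A_k$, and we discard them. In all other cases the contribution is $\gg\Delta\max(\beta^{-1/4},\Delta^{-c_2/8})$.

By Lemma \ref{sieve}, the terms $t>P/8$ contribute at most $\Delta^{1-c_2/6}$ to \eqref{expand}, except for $O(\varpi_k\Delta^{-c_2/8})$ elements of $\A_k$. This proves \eqref{Vgoal} outside an acceptable set, and with it Theorem \ref{tail}, with $c_1=c_2/8$.

\section{Small values of \texorpdfstring{$\Delta$}{Delta}}\label{s-small}

To finish the proof of Theorem \ref{main}, suppose that $\Delta\leq(\log N)^{1/20}$. By the calculation in Section \ref{s-ded}, it suffices to prove \eqref{small}; both sides of \eqref{mainE} are then asymptotic to $N$.

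The indicator that $d$ is admissible for $n$ equals
\[
f_d(n)\prod_{q\mid2d}\frac{1+(n,-d)_q}2.
\]
Here $f_d$ is the multiplicative function that imposes the conditions at $p\nmid2d$, and excludes $2\,\|\,n$ if $d\equiv3\pmod4$. Expanding the product gives an average of multiplicative functions. At primes $p\nmid2d$, each of them equals $\frac12(1+\leg{-d}p)\chi(p)$ for a real character $\chi$ modulo $8d$. So \eqref{lsd} applies with $x_0=\exp((\log N)^{1/100})$. It shows that $d$ is admissible for
\[
b_dN/\sqrt{\log N}+O(N/\log N)
\]
integers up to $N$, uniformly in $d\leq\Delta$, where $b_d$ depends only on $d$.

On a box in setting (I), two given distinct values of $d$ are both admissible with probability $O(4^{-r})$, since each $p_i$ must split in both fields. The standard upper bound for multiplicative functions \cite[Theorem 01]{HT} shows that the sum of $4^{-r}$ over $n\leq N$ is $O(N(\log N)^{-3/4+\eps})$. With Lemma \ref{hasse}, inclusion--exclusion now gives
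\[
C(N,\Delta)=\frac N{\sqrt{\log N}}\sum_{d\leq\Delta}b_d+O\big(\Delta^2N(\log N)^{-3/4+\eps}\big)=\frac N{\sqrt{\log N}}\Big(\sum_{d\leq\Delta}b_d+o(1)\Big).
\]
The sum of the $b_d$ does not depend on $N$. We may therefore evaluate it by taking $N=\exp(\Delta^{20})$, where \eqref{small} is already known. This proves \eqref{small} in the remaining range.

\section{Large values of \texorpdfstring{$\Delta$}{Delta}}\label{s-large}

We prove Theorem \ref{large}, assuming (Z). Since $\rho>2$, we have $K\log\rho\ll k_0Q(\rho)\leq K\log\rho$.

\subsection{Constructing missed integers}
We use a weighted form of the construction in \cite[\S3]{SV}. Put $k=\lceil K\rceil+3$ and $x=\ell^{A_2}$, with $A_2$ large in terms of $\theta$. Let $\mathcal P$ be the set of primes in $(x,N^{1/(3k)}]$. If $c'$ is small, then
\[
\Sigma:=\sum_{p\in\mathcal P}\frac1p=\log\frac{\log N}{3k\log x}+o(1)\geq1.
\]
For each $d\leq\Delta$, (Z) and partial summation show that the primes of $\mathcal P$ with $\leg{-d}p\neq-1$ have reciprocal sum $\Sigma/2+O(\ell^{-2})$.

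Choose $k$ primes from $\mathcal P$ independently, with probabilities $1/(p\Sigma)$. They are distinct with probability $1-O(k^2/x)$. The probability that some $d\leq\Delta$ has $\leg{-d}p\neq-1$ for all of them is at most $(1+o(1))\Delta2^{-k}\leq\frac18+o(1)$.

Call a product $a$ of $k$ distinct primes of $\mathcal P$ \emph{obstructing} if there is no such $d$. We have shown that the obstructing $a$ have reciprocal sum at least $\Sigma^k/(2\,k!)$. If $a$ is obstructing and $N^{1/3}<p\leq N/a$, then $ap$ is missed. Hence $E(N,\Delta)\gg\varpi_k(\Sigma/k_0)^k$.

By Stirling's formula, $\log(N/\varpi_k)=k_0Q(\rho)+O(\log K)$. If $\log K\leq\sqrt{k_0}$, then $\log(k_0/\Sigma)=o(1)$. Otherwise $\log(k_0/\Sigma)\leq\log k_0=o(\log\rho)$. This proves (1).

\subsection{The sharp exponent}\label{s-sharp}
Suppose that $K\leq k_0^{1/\theta}$, so that $k_0Q(\rho)\leq(1-\theta)K\log K$ and $\rho\leq k_0$. Fix a small $\gamma>0$, and work in setting (II) with $m\sim(10/\gamma)\log k_0$. By \eqref{rankin} with $y=K/\log\log z$, the number of $n$ with $\nu(a)>(1-\theta-\gamma)K$ is at most
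\[
N\exp\big(-(1-\theta-\gamma-o(1))K\log K\big).
\]
On the other boxes \eqref{V} applies. Since $\theta\geq\frac12$, it gives
\[
\mu_0\gg\min\big(2^{K-\nu(n)}/\ell,\ \Delta^\gamma/\ell^2\big).
\]

If the second term is the smaller, Proposition \ref{primes} bounds the proportion missed by $O(e^{-K\log\rho})$. Otherwise we use $\min(1,y^{m/2})\leq y^{\log_2\rho}$, valid because $\log_2\rho\leq m/2$. This bounds the proportion missed by
\[
\exp(O((\log k_0)^2))\rho^{\nu(n)-K}+O(\eta^{1/2}).
\]
Summing with \eqref{rankin}, for $y=\rho$ and $z=N$, gives at most
\[
N\exp\big(-k_0Q(\rho)+O(\rho+(\log k_0)^2)\big)
\]
missed integers. The integers lying in no box are fewer still. Letting $\gamma\to0$ proves (2).

\subsection{High moments of class group characters}\label{s-high}
By (2), in proving (3) we may assume that $\rho$ exceeds a large constant. Put $\delta=\min(\frac1{20},\frac{1-\theta}3)$. By \eqref{rankin} with $y=\delta\rho$, at most $N\exp(-\frac12\delta K\log\rho)$ integers have $\nu(n)>\delta K$. For all the others, \eqref{V} gives $V(n)\geq\Delta^{9/10}$.

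Write $n=2^vn'$ with $n'$ odd, and fix $v$ and $n'\bmod8$. There are $O(\log N)$ such choices, and this factor is harmless. Choose $d_0$ satisfying the conditions at $2$. Let $\D$ be the set of all primes $d\in(\Delta/2,\Delta]$ with $d\equiv d_0\pmod8$. For $d\in\D$, let $\cc_d\in\Cl_d$ represent $2^v$. For a character $\psi$ of $\Cl_d$ and odd $n'$, put
\[
r(n',\psi)=\sum_{N\mathfrak a=n'}\psi(\mathfrak a),\qquad Z_d(n')=\sum_{\psi^2\neq1}\psi(\cc_d)r(n',\psi),
\]
where $\mathfrak a$ runs over ideals of $\Z[\sqrt{-d}]$. Note that $Z_d(n')$ is real.

Suppose that $n$ is missed. Then no ideal of norm $n'$ lies in the class $\cc_d^{-1}$, so the sum of $\psi(\cc_d)r(n',\psi)$ over all $\psi$ vanishes. If there is any ideal $\mathfrak a$ of norm $n'$, then $d$ is admissible by the product formula, and $\cc_d[\mathfrak a]\in\Cl_d^2$ by Lemma \ref{genus}. So each real $\psi$ contributes $r(n',1)$, and $Z_d(n')\leq-r(n',1)\leq0$. We have $r(n',1)\geq1$ for at least $V(n)$ values of $d$. For even $m$, the number of missed integers still to be counted is therefore
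\begin{equation}\label{high}
\ll\Delta^{-9m/10}\sum_{n'\text{ odd}}\Big(\sum_{d\in\D}Z_d(n')\Big)^me^{-n'/N}.
\end{equation}

Put $M=2^m$. We take $m$ to be the largest even integer with $M\leq\rho^{\gamma_1}$, where $\gamma_1\in(0,\frac12)$ is a constant chosen below. Thus $m\asymp\log\rho$. Expand \eqref{high} as a sum over tuples $(d_i,\psi_i)_{i\leq m}$. Call a tuple \emph{diagonal} if, for every $d$ which occurs, some product $\prod_{i:d_i=d}\psi_i^{\pm1}$ is a real character.

In a diagonal tuple, each $d$ that occurs does so $j\geq2$ times. There are at most $2^{j+1}h_d^{j-1}$ choices for its characters. Since $1+(j-1)/2\leq3j/4$, the number of diagonal tuples is at most $(O(m\ell))^m\Delta^{3m/4}$. The product of the $|r(n',\psi_i)|$ is at most $\tau(n')^m\leq\tau_M(n')$, where $\tau_M$ is the $M$-fold divisor function. Also
\[
\sum_{n'}\tau_M(n')e^{-n'/N}\ll N\zeta(1+1/\log N)^M\ll N\Delta^{1/100}.
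\]
So the diagonal tuples contribute $O(N\Delta^{-m/10})$ to \eqref{high}.

Now fix one of the at most $\Delta^{2m}$ other tuples. Let $F$ be generated by the $\sqrt{-d_i}$, and let $n_F$ be its degree. For a prime $p\nmid2d_1\cdots d_m$, the product $\prod_ir(p,\psi_i)$ is the trace of Frobenius on $\bigotimes_i\Ind\psi_i$, each factor being induced from $\Q(\sqrt{-d_i})$ to $\Q$. For two characters of the same group $\Cl_d$,
\[
\Ind\psi\otimes\Ind\psi'=\Ind(\psi\psi')\oplus\Ind(\psi/\psi').
\]
The distinct fields $\Q(\sqrt{-d})$ are linearly disjoint. So the tensor product is a sum of $M/n_F$ representations induced from characters of $F$ of the form
\[
\Theta=\prod_d\Big(\prod_{i:d_i=d}\psi_i^{\pm1}\Big)\circ N_{F/\Q(\sqrt{-d})}.
\]

As the tuple is not diagonal, there is a $d$ for which all the inner products are non-trivial on $\Cl_d^2$. By Lemma \ref{galois}, this group acts trivially on $F$ and on the other ring class fields. Hence every $\Theta$ is non-trivial, and its $L$-function is entire. Write
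\[
\sum_{n'\text{ odd}}\prod_ir(n',\psi_i)\,n'^{-s}=\mathcal G(s)\prod_\Theta L(s,\Theta).
\]
The Euler factor of $\mathcal G$ at $p$ is a power series in $X=p^{-s}$, majorised by $(1+X)^M(1-X)^{-M}$. It has no linear term unless $p\mid2d_1\cdots d_m$. So for $\Re s\geq\frac34$ it is at most $\exp(O(M^2p^{-3/2}))$ in size, or $e^{O(M)}$ at those $m+1$ or fewer primes. Thus $\mathcal G$ is holomorphic there, and $|\mathcal G(s)|\leq\exp(O(M^2))$.

Put $\mathcal L=m\ell+\log(|\Im s|+2)$. The conductor of $\Theta$ divides $2$, and $\log D_F\ll n_Fm\ell$. Rademacher's convexity bound \cite{Rad} therefore gives
\begin{equation}\label{convex}
|L(s,\Theta)|\leq\exp(O(n_F\mathcal L))\qquad(\Re s\geq0),
\end{equation}
with an absolute implied constant. By Mellin inversion against $\Gamma(s)N^s$, and moving to the line $\Re s=\frac34$, the sum over $n'$ for our tuple is
\[
\ll N^{3/4}\exp(O(M^2+Mm\ell)).
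\]
If $\ell\leq(\log N)^{1-\eps}$, take $\gamma_1=\eps/4$. This bound is then $N^{3/4+o(1)}$, and $\Delta^{m}=N^{o(1)}$. So \eqref{high} is $O(N\Delta^{-m/10})$, which proves the first assertion of (3).

Finally assume (Z$^*$). By \eqref{convex} and the Borel--Carath\'eodory lemma, $\log L(s,\Theta)\ll n_F\mathcal L$ for $\Re s\geq(1+\theta^*)/2$. Trivially $\log L(s,\Theta)\ll n_F$ for $\Re s\geq\frac32$. The three circles theorem, with centres on $\Re s=2$, gives a constant $\gamma\in(0,\frac14)$, depending only on $\theta^*$, such that
\[
\log L(s,\Theta)\ll n_F\mathcal L^{1-\gamma}\qquad(\Re s=1-\gamma).
\]
Take $\gamma_1=\gamma/2$, so that $M^2+Mm\ell^{1-\gamma}\ll\ell$. Moving to this line instead, the sum for our tuple is $\ll N^{1-\gamma}\Delta^{O(1)}$. The non-diagonal tuples thus contribute $N^{1-\gamma}\Delta^{O(m)}$ in total. Since $m\leq k_0$, we have $\Delta^m\leq N^{c'}$. So if $c'$ is small, \eqref{high} is again $O(N\Delta^{-m/10})$. This completes the proof of Theorem \ref{large}.

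\end{document}
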